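\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\CC{{\mathcal C}}
\newcommand\PP{{\mathcal P}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\ov{\overline}
\newcommand\simr{\sim_{\R}}
\newcommand\ler{\precsim_{\R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Real forms of AF algebras]{Real forms of AF algebras via symmetric unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real $C^*$-algebra whose complexification $B$ is AF is itself AF
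if and only if the induced involution of $K_0(B)$ has vanishing first cohomology
on every invariant subquotient. Equivalently, $KO_{-1}$ and $KO_3$ vanish on all
subquotients. Nothing is assumed about the ideals, the traces or the
finite-dimensional representations of $B$. When the condition fails, the real
algebra need not have real rank zero or stable rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex AF algebra is determined by its scaled dimension group \cite{elliott},
and the groups that occur are known \cite{EHS}. There is a parallel theory of
\emph{real AF algebras}, the inductive limits of sequences of finite-dimensional
real $C^*$-algebras. They were classified in the 1980s by Giordano, by Goodearl
and Handelman, and by Stacey \cite{giordano,GH,stacey87}, and Stacey later
described the range of the invariant \cite{stacey13}. One would like to use this
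theory to list the real forms of a given complex AF algebra $B$, that is, the
real $C^*$-algebras $A$ with $A\otimes\C\cong B$; see
\cite[Problem~1.6]{rosenberg} and the discussion of AF algebras in the same
section. However, the classification only applies once $A$ is known to be AF.
The conjugation on $B$ comes with no invariant finite-dimensional subalgebras.
So one must first decide which real forms of AF algebras are AF.

We answer this question for all AF algebras. The conjugation induces an
involution $g\mapsto\ov g$ of $K_0(B)$, and Theorem~\ref{thm:main} states that
\[
A\text{ is AF}\quad\Longleftrightarrow\quad
H^1\bigl(\Z_2;K_0(I/J)\bigr)=0\ \text{ for all invariant ideals }J\subseteq I
\text{ of }B .
\]
The condition says that each $g\in K_0(I/J)$ with $\ov g=-g$ has the form
$k-\ov k$. It involves only complex $K$-theory, and for many algebras it holds
for every involution. For those algebras, in the unital case,
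Theorem~\ref{thm:count} lists all the real forms. Table~\ref{table} shows some
consequences.

\begin{table}[t]
\caption{Real forms of unital AF algebras}\label{table}
\begin{tabular}{|l|c|l|}
\hline
complex algebra & all real forms AF? & real forms\\ \hline\hline
UHF & yes & one or two\\ \hline
Effros--Shen & yes & three\\ \hline
$K_0$ is $2$-divisible & yes & one per class of involutions\\ \hline
$K_0$ is lattice ordered & yes & Theorem~\ref{thm:count}\\ \hline
type I & yes & Theorem~\ref{thm:count}\\ \hline
gauge-invariant CAR & yes & Theorem~\ref{thm:count}\\ \hline
Examples~\ref{ex:sphere} and~\ref{ex:ext} & no & \\ \hline
\end{tabular}
\end{table}

The hyperfinite $\mathrm{II}_1$ factor has only one real form, by results of
St{\o}rmer and of Giordano and Jones \cite{stormer,GJ}. For $C^*$-algebras there
is reason for caution, since Blackadar found a linear symmetry of the CAR algebra
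whose fixed point algebra is not AF \cite{blackadar}. The closest published
result that we know is due to Stacey \cite{stacey06}: a real form of a simple
unital $C^*$-algebra with tracial rank zero and a unique trace has tracial rank
zero. That is an approximation in trace for simple algebras. We obtain
approximation in norm for an arbitrary lattice of ideals. In particular, $B$ may
have finite-dimensional representations, in which case it absorbs neither a UHF
algebra nor the Jiang--Su algebra.

The role of symmetric unitaries can be seen in a basic descent problem. Suppose
that $p$ and $q$ are projections in $A$, and that $v\in B$ satisfies $v^*v=p$ and
$vv^*=q$. Then
\[
z=v^*\ov v
\]
is a unitary in $pBp$ which is fixed by the antiautomorphism $x^\tau=\ov x^{\,*}$.
The projections are equivalent in $A$ exactly when $z=w^*\ov w$ for a unitary $w$
in $pBp$, for then $vw^*$ is real. If $p$ and $q$ describe the trivial line
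bundle and the M\"obius bundle over the circle, then $z$ has odd winding number
and there is no such $w$. Boersema and Loring showed that stable homotopy classes
of symmetric unitaries form the group $KO_{-1}$ \cite{BL}. Our condition makes
this group vanish for every ideal. The work lies in removing the stabilization,
and then in using the result inside central sequence algebras.

One step of the proof may be useful elsewhere. In Section~\ref{sec:proj} we show
that, under the same condition, real projections are equivalent or subequivalent
in $A$ as soon as they are so in $B$. This holds for a class of algebras that
need not be separable or nuclear.

In Section~\ref{sec:K} we express the condition in terms of $KO$-theory. In
Section~\ref{sec:dim} we prove a form of Shen's criterion for dimension groups
with involution. Together with Section~\ref{sec:proj}, it provides a real AF
subalgebra $A_0\subseteq A$ that carries all of the $K$-theory. In
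Section~\ref{sec:comm} we prove that such a subalgebra is isomorphic to $A$.
Section~\ref{sec:main} assembles the main results and Section~\ref{sec:ex}
contains the examples.

\section{Preliminaries}\label{sec:prelim}

AF algebras are separable and ideals of $C^*$-algebras are closed. A \emph{real
structure} on a complex $C^*$-algebra $B$ is a conjugate-linear $*$-automorphism
$x\mapsto\ov x$ of order two. Its fixed elements are called \emph{real}, and they
make up the \emph{real form} $A$. Ideals of $A$ correspond to invariant ideals of
$B$. We extend the conjugation entrywise to matrices, and put
$x^\tau=\ov x^{\,*}$.

Projections may lie in any matrix algebra over $B$. We write $V(B)$ and $V(A)$
for the Murray--von Neumann monoids, $[e]$ for the class of $e$ in $K_0(B)$, and
$m\cdot e$ for the direct sum of $m$ copies of $e$. Equivalence and
subequivalence through real partial isometries are denoted by $\simr$ and $\ler$.
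Let $\Hom_B(f,e)=eM_\infty(B)f$, and let $\Hom_A(f,e)$ be its real part when $e$
and $f$ are real. An element $x$ of either space is \emph{left invertible} if
$x^*x$ is invertible in $\Hom_B(f,f)$.

Restriction of scalars for finitely generated projective modules gives an
additive map $r\colon V(B)\to V(A)$. It satisfies
\[
[r(e)]=[e]+[\ov e],\qquad r(\ov e)\simr r(e),\qquad
r(e)\simr e+\ov e\ \text{ if }e\ov e=0 .
\]
The last equivalence is given by the module map $x\mapsto x+\ov x$.

Let $\CC$ be the class of unital complex $C^*$-algebras with real rank zero,
stable rank one, trivial $K_1$ and unperforated $K_0$. It contains the unital AF
algebras. We use the following standard facts about $B\in\CC$; see
\cite{BP,rieffel83,rieffel87,zhang}. The group $K_0(B)$ is a dimension group with
positive cone $V(B)$. Ideals of $B$ correspond to order ideals of $K_0(B)$, with
$K_0(I/J)=K_0(I)/K_0(J)$ and $K_1(I/J)=0$. The unitary group of $B$ is connected.
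Matrix algebras over $B$, and nonzero corners and quotients of $B$, are in $\CC$.

By an ideal of a dimension group $G$ we mean an order ideal, and $I(g)$ is the
ideal generated by $g\geq0$. Subquotients of $G$ are dimension groups. Since $G$
is a direct limit of simplicial groups $\Z^n$ \cite{EHS,goodearlbook}, any finite
set of elements, with finitely many linear equations and inequalities among them,
lifts to some $\Z^n$. The following facts are then checked one coordinate at a
time.
\begin{enumerate}
\item[(D1)] If $u>0$ lies in $I(g_1)\cap\dots\cap I(g_n)$, then there is $v>0$
with $v\le u,g_1,\dots,g_n$. Here $v>0$ means that $v\ge0$ and $v\neq0$.
\item[(D2)] If $g\in I(w)$, then $g=2k+\rho$ with $k\in I(w)$ and
$0\le\rho\le w$. If $g$ also lies in an ideal $J$, we can take $\rho\in J$.
\item[(D3)] The lattice of ideals is distributive. If $J_1\cap J_2=0$, an element
that is positive modulo $J_1$ and modulo $J_2$ is positive.
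\item[(D4)] Let $S$ be finite and let $L\subseteq\Z^S$ have torsion-free
quotient. Identify $L\otimes G$ with the group of maps $\varphi\colon S\to G$
such that $\sum_s n_s\varphi(s)=0$ for all $n\in L^\perp$. If $\varphi\geq 0$,
then $\varphi$ is a finite sum of terms $\lambda\otimes g$ with
$0\le\lambda\in L$ and $g\ge0$.
\end{enumerate}

\section{$KO$-theory and the involution on $K_0$}\label{sec:K}

For an abelian group $X$ with an involution $\psi\colon x\mapsto\ov x$, let
$X^\psi$ be the fixed subgroup and put
\[
NX=\{x+\ov x\},\qquad T(X)=X^\psi/NX,\qquad H^1(X)=\ker(1+\psi)/\im(1-\psi).
\]
Elements of $NX$ are called \emph{norms}. Involutions of ordered groups are
assumed to preserve the order, and may be the identity.

\begin{defn}
A dimension group with involution is \emph{admissible} if $H^1(I/J)=0$ for all
invariant ideals $J\subseteq I$.
\end{defn}

\begin{lemma}\label{lem:lattice}
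Let $G$ be a dimension group with involution. Suppose that every solution
$(g,v,w)$ in $G$ of
\[
-v\le g\le v,\qquad -w\le g+\ov g\le w
\]
is the image of a solution in a lattice-ordered abelian group with involution,
under a positive equivariant homomorphism. Then $G$ is admissible.
\end{lemma}

\begin{proof}
Let $g\in I$ with $g+\ov g\in J$, and choose $v\in I$ and $w\in J$ as displayed.
In the lattice-ordered group, $k=g^+$ satisfies $0\le k\le v$ and
\[
|g-(k-\ov k)|=|\ov g^{\,+}-(-g)^+|\le|g+\ov g|\le w .
\]
So the image of $k$ lies in $I$, and $g\equiv k-\ov k$ modulo $J$.
\end{proof}

Let $G$ be admissible and let $J\subseteq I$ be invariant ideals. By the long
exact cohomology sequences, fixed elements of $I/J$ have fixed lifts, and
\[
0\to T(J)\to T(I)\to T(I/J)\to0
\]
is exact. We therefore regard each $T(I)$ as a subspace of $T(G)$. For any two
invariant ideals we have $T(I\cap J)=T(I)\cap T(J)$, because
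$T(I/(I\cap J))=T((I+J)/J)$ embeds in $T(G/J)$.

\begin{defn}
A \emph{splitting} of an admissible group $G$ is a pair of subgroups
$G_\R,G_\HH\subseteq G^\psi$ such that $G_\R\cap G_\HH=NG$ and
\[
I^\psi=(I\cap G_\R)+(I\cap G_\HH)
\]
for every invariant ideal $I$, including $G$.
\end{defn}

Equivalently, a splitting is a decomposition $T(G)=T_\R\oplus T_\HH$ whose
projections preserve every $T(I)$. It restricts to each invariant ideal and
passes to each quotient by one. The letter $\F$ will stand for $\R$ or $\HH$.

\begin{prop}\label{prop:K}
Let $A$ be a real form of a $C^*$-algebra $B$ with $K_1(B)=0$, and let
$G=K_0(B)$. Then $H^1(G)=0$ if and only if $KO_{-1}(A)=KO_3(A)=0$. In that case
the images $G_\R$ of $KO_0(A)$ and $G_\HH$ of $KO_0(\HH\otimes A)$ in
$G=K_0(M_2(B))$ satisfy
\[
G_\R+G_\HH=G^\psi,\qquad G_\R\cap G_\HH=NG .
\]
\end{prop}

\begin{proof}
We use the exact sequence
\[
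\cdots\to KO_{n-1}\xrightarrow{\eta}KO_n\xrightarrow{c}K_n(B)
\xrightarrow{r\beta^{-1}}KO_{n-2}\xrightarrow{\eta}\cdots,
\]
where $KO_n=KO_n(A)$ and $\beta$ is the Bott map, and the relations $cr=1+\psi$,
$\psi c=c$, $\psi\beta=-\beta\psi$, $r\beta c=\eta^2$ and $\eta^3=0$; see
\cite[Section~1]{boersema} and \cite[Section~1.4]{schroder}. Put
$c_{2k}=\beta^{-k}c\colon KO_{2k}\to G$ and $r_{2k}=r\beta^k\colon G\to KO_{2k}$.
Then
\[
c_{2k}r_{2k}=1+(-1)^k\psi,\qquad \psi c_{2k}=(-1)^kc_{2k},\qquad
\im c_{2k}=\ker r_{2k-2}.
\]
As $K_1(B)=0$, the map $\eta$ is injective on the odd groups and identifies
$KO_{2k+1}$ with $KO_{2k}/\im r_{2k}$. Also
$\ker c_{2k}=\eta^2KO_{2k-2}$, and this lies in $\im r_{2k}$ since $\eta^3=0$.

Suppose that $H^1(G)=0$ and $k$ is odd. For $x\in KO_{2k}$ we have
$c_{2k}x\in\ker(1+\psi)=c_{2k}r_{2k}G$. Hence
$x\in\im r_{2k}+\ker c_{2k}=\im r_{2k}$, and so $KO_{2k+1}=0$. Conversely,
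suppose that $KO_{-1}=KO_3=0$. Then $c_0$ is injective and $r_2$ is onto. If
$g+\ov g=0$, then $r_0g=0$, so $g\in\im c_2=\im c_2r_2=\im(1-\psi)$.

The isomorphism $KO_4(A)\cong KO_0(\HH\otimes A)$ complexifies to Bott
periodicity, so $G_\HH=\im c_4=\ker r_2$. Both $G_\R$ and $G_\HH$ lie between
$NG$ and $G^\psi$. If $g$ is fixed, then $c_2r_2g=0$, so
$r_2g=\eta^2x=r_2c_0x$ for some $x\in KO_0$. Thus $g-c_0x\in G_\HH$. Finally, if
$c_0x\in G_\HH$, then $\eta^2x=0$. Hence $\eta x=0$, so $x\in\im r_0$ and $c_0x$
is a norm.
\end{proof}

Applying the proposition to all invariant ideals gives the following.

\begin{cor}\label{cor:split}
If $B\in\CC$ has a real structure for which $G=K_0(B)$ is admissible, then
$(G_\R,G_\HH)$ is a splitting of $G$. \qed
\end{cor}

\section{Dimension groups with involution}\label{sec:dim}

Several proofs in this section and the next use a device familiar from the theory
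of regular rings \cite{goodearlrings}. If a statement fails, we pass to a
quotient in which it still fails, but holds modulo every nonzero invariant ideal.
We are then free to choose one convenient ideal across which to lift a solution.
The next lemma supplies the choices.

\begin{lemma}\label{lem:tri}
A nonzero dimension group $G$ with involution has at least one of the following
properties.
\begin{enumerate}
\item[(a)] There is a nonzero ideal $J'$ with $J'\cap\ov{J'}=0$.
\item[(b)] There is a nonzero ideal $J\cong C(X,\Z)$, with $X$ compact and
totally disconnected, on which the involution is the identity.
\item[(c)] Every nonzero ideal contains a nonzero invariant ideal, and for every
$g>0$ and $n\geq 1$ there is $u>0$ with $nu\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails, so that the first half of (c) holds. If the second half
fails, there is $g>0$ that dominates no $2u$ with $u>0$. Then $[0,g]$ is a
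Boolean algebra and $I(g)\cong C(Y,\Z)$, where $Y$ is its Stone space. The
nonzero invariant ideal $I(g)\cap I(\ov g)$ is $C_c(U,\Z)$ for an open set $U$,
and the involution on it comes from a homeomorphism of $U$. If this moved a
point, a small compact open neighborhood of the point would give (a). So it is
the identity, and any nonempty compact open $X\subseteq U$ gives (b).
\end{proof}

\begin{lemma}\label{lem:interp}
Let $G$ be admissible, and let $X\le Y$ be nonempty finite invariant subsets of
$G$. Then there is a fixed element $s$ with $X\le s\le Y$. In particular,
$G^\psi$ is a dimension group.
\end{lemma}

\begin{proof}
Suppose not. If there is a solution modulo the union of a chain of invariant
ideals, there is one modulo a member of the chain. By Zorn's lemma we may pass to
a quotient, and assume that there is a solution modulo every nonzero invariant
ideal $J$. Given $J$, lift such a solution to a fixed element $s$. Choose
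$j\in J_+$ with $X\le s+j$ and $s-j\le Y$. Ordinary interpolation between
$X\cup\{s-j\}$ and $Y\cup\{s+j\}$ gives
\begin{equation}\label{eq:t}
t\in s+J\quad\text{with}\quad X\le t\le Y .
\end{equation}
We reach a contradiction in each case of Lemma~\ref{lem:tri}.

In case (a), take $J=J'\oplus\ov{J'}$ and write $t=s+a+\ov b$ with $a,b\in J'$.
The fixed element $s+a+\ov a$ lies between $X$ and $Y$ modulo $\ov{J'}$, hence
also modulo $J'$, hence in $G$ by (D3). In case (b), $t$ itself is fixed.

In case (c), suppose first that $I(y-x)\cap J=0$ for some $x\in X$, $y\in Y$ and
some nonzero invariant $J$. Both $t$ and $\ov t$ lie between $x$ and $y$, so
$t-\ov t\in I(y-x)\cap J$, and $t$ is fixed. Otherwise the ideals $I(y-x)$ have
nonzero intersection. By (D1) and (c) there is $u>0$ with $2u\le y-x$ for all $x$
and $y$. The same holds for $\ov u$, so $w=u+\ov u$ satisfies $X+w\le Y$. Take
$J=I(w)$. As $X+w\equiv X$ modulo $J$, we may arrange in \eqref{eq:t} that
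$X+w\le t$. Write $t=s+2k+\rho$ with $0\le\rho\le w$, using (D2). Then
\[
2x\le t+\ov t-\rho-\ov\rho=2(s+k+\ov k)\le 2y
\]
for all $x$ and $y$, so $s+k+\ov k$ is a solution.
\end{proof}

For the rest of this section, $G$ is an admissible group with a splitting.

\begin{lemma}\label{lem:lift}
Let $J$ be an invariant ideal and let $g\in G_+$ have image in $(G/J)_\F$. Then
there is $g'\in G_\F$ with $0\le g'\le g$ and $g-g'\in J$.
\end{lemma}

\begin{proof}
Choose fixed elements $s\in g+J$ and $j\in J_+$ with $s-j\le g$.
Lemma~\ref{lem:interp} gives a fixed $g_1$ between $\{0,s-j\}$ and $\{g,\ov g\}$,
and $g_1\in g+J$. Let $I=I(g_1)$. The component of $g_1$ in the summand of $T(G)$
complementary to $T_\F$ lies in $T(I)\cap T(J)=T(I\cap J)$. By (D2) in $G^\psi$,
it has a representative $\rho\in J^\psi$ with $0\le\rho\le g_1$. Take
$g'=g_1-\rho$.
\end{proof}

\begin{defn}
A \emph{typed set} is a finite set $S$ with an involution $s\mapsto\ov s$ and a
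label $\R$ or $\HH$ at each fixed point. A \emph{typed map}
$\varphi\colon S\to G_+$ satisfies $\varphi(\ov s)=\ov{\varphi(s)}$, and
$\varphi(s)\in G_\F$ when $s$ has label $\F$. If $S'$ is another typed set, a
\emph{typed matrix} is a family of nonnegative rows $\lambda_t\in\Z^S$, indexed
by $t\in S'$, such that $\lambda_{\ov t}(\ov s)=\lambda_t(s)$, and
$\lambda_t(s)$ is even when $s$ and $t$ are fixed points with different labels.
\end{defn}

The next result is closely related to Stacey's range theorem \cite{stacey13}. We
need a version whose hypothesis is admissibility, so we give a proof.

\begin{thm}\label{thm:shen}
Let $\varphi\colon S\to G_+$ be a typed map. There are a typed map
$\gamma\colon S'\to G_+$ and a typed matrix $(\lambda_t)$ such that
$\varphi=\sum_t\lambda_t\otimes\gamma(t)$ and each $\lambda_t$ annihilates the
kernel of the homomorphism $\Z^S\to G$ defined by $\varphi$.
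\end{thm}

\begin{proof}
Let $L\subseteq\Z^S$ be the annihilator of that kernel. We keep $L$ fixed when
passing to subquotients of $G$. It is invariant, and $L\otimes G$ has the
involution $\ov h(s)=\ov{h(\ov s)}$. Let $\PP(G)$ be the set of typed maps in
$L\otimes G$. Let $\QQ(G)$ be the set of sums $\sum_t\lambda_t\otimes\gamma(t)$,
with $\gamma$ a typed map and $(\lambda_t)$ a typed matrix with rows in $L$. Even
multiples of fixed elements are norms, so $\QQ(G)\subseteq\PP(G)$. The set
$\QQ(G)$ is closed under addition, and by (D4)
\begin{equation}\label{eq:norm}
h+\ov h\in\QQ(G)\quad\text{whenever}\quad 0\le h\in L\otimes G .
\end{equation}
We show that every $\varphi\in\PP(G)$ lies in $\QQ(G)$.

\emph{Step 1. If the image of $\varphi\in\PP(G)$ lies in $\QQ(G/J)$, then
$\varphi\in\QQ(G)+\PP(J)$.}
Write the image as $\sum_t\lambda_t\otimes\gamma(t)$ and choose positive lifts
$g_t$ of the $\gamma(t)$. There is $j\in J_+$ with
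$\sum_t\lambda_t(s)g_t\le\varphi(s)+j$ for all $s$. Lift these data to a
simplicial group, and delete from each $g_t$ its coordinates in the support of
$j$. This gives new positive lifts with $\sum_t\lambda_t\otimes g_t\le\varphi$.
The inequality persists if the lifts are made smaller. For fixed $t$,
Lemma~\ref{lem:lift} gives a smaller lift of the right type. For a pair
$t\ne\ov t$, interpolation gives a positive lift of $\gamma(t)$ below both $g_t$
and $\ov{g_{\ov t}}$, and we use this lift and its conjugate. Now $t\mapsto g_t$
is a typed map, and $\varphi-\sum_t\lambda_t\otimes g_t\in\PP(J)$.

Suppose that $\varphi\notin\QQ(G)$. If the image of $\varphi$ is in $\QQ$ modulo
the union of a chain of invariant ideals, Step~1 shows that it is so modulo a
member of the chain. So we may assume that its image lies in $\QQ(G/J)$ for every
nonzero invariant $J$.

\emph{Step 2. Cases} (a) \emph{and} (b) \emph{of Lemma~\ref{lem:tri}.}
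By Step~1 it is enough to find a nonzero invariant $J$ with $\PP(J)=\QQ(J)$. In
case (a), $J=J'\oplus\ov{J'}$ has this property by \eqref{eq:norm}.

In case (b) we have $T(J)=C(X,\Z_2)$. Choose a nonzero element $1_U$ of one of
the two summands, say the one of type $\F$. For clopen $W\subseteq U$, the
components of $1_W$ and $1_{U\setminus W}$ in the other summand have disjoint
supports and sum to zero, so they vanish. After replacing $X$ by $U$, we have
$J_\F=J$, and the other subgroup in the splitting is $2J$. Any $\chi\in\PP(J)$ is
$\sum_i\lambda_i\otimes1_{X_i}$ for a clopen partition $(X_i)$ of $X$. The
$\lambda_i\in L$ are fixed and nonnegative, and they are even at the fixed points
not labeled $\F$. So $\chi\in\QQ(J)$.

\emph{Step 3. The choice of ideal in case} (c).
By (D4), write $\varphi=\sum_i\mu_i\otimes g_i$ with $0\le\mu_i\in L$ and
$g_i\ge0$. Taking successive intersections, we find a nonzero invariant ideal
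$J_0$ such that each $I(g_i)$ either contains $J_0$ or meets it in zero. Let
$\mu$ be the sum of the $\mu_i$ with $J_0\subseteq I(g_i)$, and let $S_0$ be the
support of $\mu$. By (D3),
\begin{equation}\label{eq:S0}
J_0\subseteq I(\varphi(s))\quad(s\in S_0),\qquad
J_0\cap I(\varphi(s))=0\quad(s\notin S_0).
\end{equation}
Hence $S_0$ is invariant, and $\nu=\mu+\ov\mu$ has support $S_0$.

Like every lattice with involution, $L_0=L\cap\Z^{S_0}$ has a basis consisting of
fixed vectors $e_1,\dots,e_a$, vectors with $\ov e=-e$, and conjugate pairs
\cite[Theorem~74.3]{CR}. Let $C$ be the sum of the supremum norms of the basis
vectors, and let $M=(3a+1)C$. By (D1) and (c) there is $u>0$ in $J_0$ with
$4M\nu\otimes u\le\varphi$. The same holds for $\ov u$. Put $w=u+\ov u$ and
$J=I(w)$. Then $\varphi-2M\nu\otimes w$ lies in $\PP(G)$ and agrees with
$\varphi$ modulo $J$. Step~1 gives
\[
\varphi=\varphi_1+\chi+2M\nu\otimes w,\qquad
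\varphi_1\in\QQ(G),\quad\chi\in\PP(J).
\]
Since $0\le\chi\le\varphi$, \eqref{eq:S0} shows that $\chi\in L_0\otimes J$.

\emph{Step 4. We have $\chi+2M\nu\otimes w\in\QQ(J)$.}
Because $H^1(J)=0$, we have $T(L_0\otimes J)=\bigoplus_i e_i\otimes T(J)$. Split
each coefficient of the class of $\chi$ into its two components. Choose a basis
$b_1,\dots,b_m$ for the span of these components, with each $b_j$ in $T_\R$ or in
$T_\HH$. Then $m\le2a$, and the class of $\chi$ is $\sum_j\lambda_j'\otimes b_j$,
where each $\lambda_j'$ is a sum of distinct $e_i$. Put
$\lambda_j=\lambda'_j+2C\nu$, so that $0\le\lambda_j\le3C\nu$. If $s$ has label
$\F$, the class $\sum_j\lambda_j(s)b_j$ of $\chi(s)$ lies in $T_\F$. So
$\lambda_j(s)$ is even whenever $b_j$ has the other type.

By (D2) in $G^\psi$, we can represent each $b_j$ by a fixed element between $0$
and $w$. With these representatives, $\xi=\sum_j\lambda_j\otimes b_j$ lies in
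$\QQ(J)$ and $\xi\le6aC\nu\otimes w$. Moreover $\chi-\xi=h_0+\ov{h_0}$ for some
$h_0\in L_0\otimes J$. Apply (D2) to the coefficients of $h_0$ in the chosen
basis. This gives $h_0=2k+\rho$ with $k,\rho\in L_0\otimes J$ and
$-C\nu\otimes w\le\rho\le C\nu\otimes w$. The element $h=k+\ov k+\rho$ satisfies
$h+\ov h=\chi-\xi$, and
\[
2h=\chi-\xi+\rho-\ov\rho\ \ge\ -2M\nu\otimes w .
\]
Thus $h'=h+M\nu\otimes w\ge0$, and
$\chi+2M\nu\otimes w=\xi+h'+\ov{h'}$ lies in $\QQ(J)$ by \eqref{eq:norm}. It
follows that $\varphi\in\QQ(G)$, a contradiction.
\end{proof}

\section{Real projections via symmetric unitaries}\label{sec:proj}

Throughout this section $A$ is a real form of an algebra $B\in\CC$, and
$G=K_0(B)$ is admissible. These hypotheses pass to quotients by proper invariant
ideals, to corners cut down by nonzero real projections, and to $\HH\otimes A$.
Cases (a), (b) and (c) refer to Lemma~\ref{lem:tri} for $G$.

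\subsection{Equivalence}

A unitary $z$ is \emph{symmetric} if $z^\tau=z$, that is, $\ov z=z^*$. The
unitary group acts on the symmetric unitaries by $z\mapsto wzw^\tau$. We call $z$
\emph{trivial} if it lies in the orbit of $1$, so that $z=w^*\ov w$ for some
unitary $w$.

The orbits are open, in any unital algebra with a real structure. Indeed, if $z$
and $z'$ are symmetric and $\|z-z'\|<2$, then $x=1+z'z^*$ is invertible and
$xz=z'\ov x$. The unitary part $w$ of $x$ satisfies the same equation, so
$z'=wzw^\tau$. Hence homotopic symmetric unitaries lie in the same orbit.

We use the following picture of $KO_{-1}$, due to Boersema and Loring
\cite[Section~6.2]{BL}. If $J$ has a real structure, then $KO_{-1}$ of its real
form is the set of symmetric unitaries in matrix algebras over the unitization
$\widetilde J$, modulo homotopy through symmetric unitaries and $z\sim z\oplus1$.

Let $f$ be a real projection and let $J$ be the ideal of $B$ generated by its
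entries. Then $M_n(J)$ has an approximate unit of the form
\begin{equation}\label{eq:au}
y^*y,\qquad y\in\Hom_A(1_n,m\cdot f),\quad\|y\|\le1,
\end{equation}
with $m$ varying. To see this, note that $M_n(J)$ is the closed span of the
products $a^*fb$ with $a$ and $b$ real matrices. Given finitely many such
products, let $x$ be the column made of all the $fa$ and $fb$, and take
$y=x(\varepsilon+x^*x)^{-1/2}$ for small $\varepsilon$.

\begin{lemma}\label{lem:easy}
In cases \textup{(a)} and \textup{(b)} there is a nonzero real projection $f$
such that the left invertible elements are dense in $\Hom_A(f,e)$ for every real
projection $e$ with $[f]\le[e]$.
\end{lemma}

\begin{proof}
For any $f$ with $[f]\le[e]$, the left invertible elements are dense in
$\Hom_B(f,e)$. Indeed, let $v\in\Hom_B(f,e)$ satisfy $v^*v=f$. Given $x$, choose
an invertible $c\in\Hom_B(f,f)$ near $v^*x$, and take $y=x+v(c-v^*x)$. So let $x$
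be real, and let $y$ be left invertible and close to $x$.

In case (a), let $u$ be a nonzero projection in the ideal of $B$ corresponding to
$J'$, and let $f=u+\ov u$. Then $yu+\ov{yu}$ is real, left invertible and close
to $x$.

In case (b), let $u$ be a projection with class $1\in C(X,\Z)$. Its corner has
real rank zero and contains no copy of $M_2(\C)$, so it is $C(X)$. Let $f=r(u)$.
Then $\Hom_B(f,f)\cong M_2(C(X))$. All ideals of this algebra are invariant, so
its central projections are real. Let $\ell y=f$. By compactness there is a
locally constant unitary $\lambda\in C(X)$, as close to $1$ as we wish, such that
$-\lambda^2$ is nowhere an eigenvalue of $\ell\ov y$. The element
$x'=\frac12(y\lambda+\ov y\lambda^*)$ is real and close to $x$, and
$\ell x'=\frac12(\lambda^2+\ell\ov y)\lambda^*$ is invertible.
\end{proof}

The next lemma is an instance of Warfield's cancellation argument
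\cite{warfield}.

\begin{lemma}\label{lem:cancel}
Let $p,q,f$ be real projections with $p\oplus f\simr q\oplus f$. Suppose that the
left invertible elements are dense in $\Hom_A(f,f)$, or that $2\cdot f\ler p$.
Then $p\simr q$.
\end{lemma}

\begin{proof}
Let $P,Q,F$ be the corresponding $A$-modules. There is a split injection
$(\alpha,\delta)\colon F\to P\oplus F$ with cokernel $Q$. A small perturbation
changes it by an automorphism of $P\oplus F$, and so preserves the cokernel. In
the first case we may assume that $\delta$ is left invertible, and hence
invertible because $B$ is stably finite. The cokernel is then isomorphic to $P$.

In the second case, note that $(a,b)\in\Hom_A(f,2\cdot f)$ is left invertible
whenever $a+ib$ is invertible in $\Hom_B(f,f)$. Such pairs are dense, so we may
assume that $\alpha$ is left invertible. Elementary automorphisms of $P\oplus F$
carry $(\alpha,\delta)$ to $(\alpha,1)$ and then to $(0,1)$. Again $Q\cong P$.
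\end{proof}

\begin{thm}\label{thm:trivial}
Every symmetric unitary in $B$ is trivial. Real projections $p$ and $q$ with
$[p]=[q]$ satisfy $p\simr q$.
\end{thm}

\begin{proof}
Suppose that $z$ is not trivial. If $z$ is trivial modulo an invariant ideal $J$,
its orbit meets $1+J$, since unitaries lift. If $J$ is the closed union of a
chain of invariant ideals, openness of the orbits then shows that $z$ is trivial
modulo a member of the chain. By Zorn's lemma we may assume that $z$ is trivial
modulo every nonzero invariant ideal.

We choose a nonzero real projection $f$. In cases (a) and (b), use
Lemma~\ref{lem:easy}. In case (c), $B$ is not commutative, so $A$ contains a
nonzero skew-adjoint element. Multiplying it by $i$ gives a self-adjoint $h\neq0$
with $\ov h=-h$. Then $\ov{h_+}=h_-$, so a nonzero projection $d$ in the
hereditary subalgebra generated by $h_+$ satisfies $d\ov d=0$. Choose a
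projection $u\ne0$ with $2[u]\le[d]$, and let $f=r(u)$. Then
$2\cdot f\ler d+\ov d\le1$.

Let $J$ be the ideal generated by $f$. We may assume that $z\in1+J$. By
Proposition~\ref{prop:K} and the unitary picture of $KO_{-1}$, we have
$z\oplus1_n=w^*\ov w$ for some $n$ and some unitary
$w\in M_{1+n}(\widetilde J)$. The scalar part of $w$ is real. Multiplying on the
left by its inverse, we may assume that $w\in1+M_{1+n}(J)$.

We now replace $1_n$ by a multiple of $f$. With $y$ as in \eqref{eq:au}, put
\[
Y=\diag(1,y),\qquad p=1\oplus m\cdot f,\qquad w'=p+Y(w-1)Y^* .
\]
Choose $y$ so that $Y^*Y$ nearly acts as a unit on $w-1$. Then $w'$ is nearly
unitary, and hence invertible, in $\Hom_B(p,p)$. Let $Z=z\oplus1_n$ and
$Z'=z\oplus m\cdot f$. From $\ov w=wZ$, $ZY^*=Y^*Z'$ and $Y(Z-1)Y^*=Z'-p$ we get
the exact relation $\ov{w'}=w'Z'$.

The column
\[
v=\frac12\begin{pmatrix}1+z^*\\ i(1-z^*)\end{pmatrix}
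\]
satisfies $v^*v=1$ and $\ov v=vz$, so $q=vv^*$ is a real projection. The element
$(v\oplus m\cdot f)(w')^{-1}$ is real, and its polar decomposition gives
$1\oplus m\cdot f\simr q\oplus m\cdot f$. Applying Lemma~\ref{lem:cancel} $m$
times, we obtain a real $s$ with $s^*s=1$ and $ss^*=q$. The unitary $w_0=s^*v$
satisfies $w_0^*\ov{w_0}=v^*\ov v=z$. This is a contradiction.

For the second statement, choose $v$ with $v^*v=p$ and $vv^*=q$. The first
statement, for the corner of $p$, gives $v^*\ov v=w^*\ov w$. Then $vw^*$ is real.
\end{proof}

\subsection{Subequivalence}

\begin{lemma}\label{lem:rokhlin}
Let $e$ be a real projection, and let $g\in G_+$ satisfy $2g\le[e]$. There is a
projection $d\le e$ with $d\ov d=0$ and $g\le3([d]+[\ov d])$.
\end{lemma}

\begin{proof}
The corner of $e$ contains a copy of $M_2(\C)$ whose unit $P$ has class $2g$. Let
$\sigma_1,\sigma_2,\sigma_3$ be its Pauli matrices, so that
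$\sigma_1\sigma_2\sigma_3=iP$. The self-adjoint elements
$h_j=\sigma_j-\ov{\sigma_j}$ satisfy $\ov{h_j}=-h_j$. Conjugate-linearity gives
\begin{equation}\label{eq:pauli}
i(P+\ov P)=h_1\sigma_2\sigma_3+\ov{\sigma_1}h_2\sigma_3
+\ov{\sigma_1}\,\ov{\sigma_2}h_3 .
\end{equation}
Put $Q_0=e$. Given the real projection $Q_{j-1}$, let $h=Q_{j-1}h_jQ_{j-1}$. By
real rank zero there is a projection $d_j$ in the hereditary subalgebra generated
by $h_+$ with $\|h_+-d_jh_+\|<1/6$. Since $\ov{h_+}=h_-$, we have
$d_j\ov{d_j}=0$, and $Q_j=Q_{j-1}-d_j-\ov{d_j}$ satisfies $\|Q_jh_jQ_j\|<1/3$.

Let $d=d_1+d_2+d_3$ and $R=d+\ov d=e-Q_3$. Each $h_j$ is at distance less than
$1/3$ from $Rh_j+Q_3h_jR$. By \eqref{eq:pauli}, $P+\ov P$ is at distance less
than $1$ from an element $x=\sum_{l=1}^6a_lRb_l$. As $P(P+\ov P)P\ge P$, the
element $PxP$ is invertible in the corner of $P$. Hence $2g=[P]\le6[R]$.
\end{proof}

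\begin{thm}\label{thm:compare}
Real projections $p$ and $q$ with $[q]\le[p]$ satisfy $q\ler p$.
\end{thm}

\begin{proof}
Suppose not. We have $q\ler p$ modulo an ideal exactly when some element of
$\Hom_A(q,p)$ is left invertible modulo that ideal. So we may again assume that
$q\ler p$ modulo every nonzero invariant ideal. By Theorem~\ref{thm:trivial},
$g=[p]-[q]$ is not zero.

We claim that there is a nonzero real projection $f$ such that $f\ler e$ for
every real projection $e$ with $[e]\ge g+[f]$. In cases (a) and (b) this follows
from Lemma~\ref{lem:easy}. In case (c), choose $u>0$ in $G_+=V(B)$ with
$24u\le g$, and let $f=r(u)$. Given $e$, Lemma~\ref{lem:rokhlin} yields $d\le e$
with $d\ov d=0$ and $4u\le[d]+[\ov d]$. Working in a simplicial group, write
$u=u_1+u_2$ with $0\le2u_1\le[d]$ and $0\le2u_2\le[\ov d]$. Then
$u_1+\ov{u_2}\le[d]$, and
\[
f\simr r(u_1+\ov{u_2})\ler r(d)\simr d+\ov d\le e .
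\]
This proves the claim.

Let $J$ be the ideal generated by $f$, and let $q\in M_n(A)$. There is
$x\in\Hom_A(q,p)$ such that $b=q-x^*x$ lies in $M_n(J)$. Choose $y$ as in
\eqref{eq:au} with $\|b-y^*yby^*y\|<1/2$. Then $b\le\frac12+\|b\|y^*y$, and so
$x^*x+\|b\|qy^*yq\ge\frac12q$. Thus $q\ler p\oplus m\cdot f$.

Take the least $m$ with this property, and write $p\oplus m\cdot f\simr q\oplus e$.
We have $m\ge1$ and $[e]=g+m[f]$, so $e\simr f\oplus e'$ by the claim. By
Theorem~\ref{thm:trivial}, $p\oplus(m-1)\cdot f\simr q\oplus e'$. This
contradicts the choice of $m$.
\end{proof}

Theorems~\ref{thm:trivial} and~\ref{thm:compare}, for $A$ and for $\HH\otimes A$,
give the following.

\begin{cor}\label{cor:V}
Complexification gives isomorphisms $V(A)\cong G_+\cap G_\R$ and
$V(\HH\otimes A)\cong G_+\cap G_\HH$. \qed
\end{cor}

\begin{cor}\label{cor:descent}
Let $B_1\subseteq B_2$ be a unital inclusion of algebras in $\CC$ that preserves
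real structures and is bijective on $V$. If one of the two $K_0$-groups is
admissible, so is the other, and the inclusion of real forms is bijective on $V$.
\end{cor}

\begin{proof}
The inclusion identifies the $K_0$-groups as ordered groups with involution. Each
subgroup in the splitting for $B_1$ is contained in the corresponding one for
$B_2$. Both splittings are direct sum decompositions of $T(G)$, so they agree.
Now use Corollary~\ref{cor:V}.
\end{proof}

Let $D$ be a finite-dimensional real $C^*$-algebra. The simple summands
$M_{n_s}(\C)$ of $D\otimes\C$ form a typed set $S(D)$. A summand $M_n(\F)$ of $D$
gives a fixed point with label $\F$, and a summand $M_n(\C)$ gives a conjugate
pair. For a homomorphism $\pi\colon D\to A$, let $\varphi_\pi(s)\in G_+$ be the
class of the image of a minimal projection of $M_{n_s}(\C)$.

\begin{cor}\label{cor:hom}
The map $\pi\mapsto\varphi_\pi$ is a bijection from unital homomorphisms
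$D\to A$, up to conjugation by unitaries of $A$, to typed maps
$\varphi\colon S(D)\to G_+$ with $\sum_sn_s\varphi(s)=[1]$.
\end{cor}

\begin{proof}
By averaging and polar decomposition, Murray--von Neumann classes of
homomorphisms $D\to M_\infty(A)$ correspond to isomorphism classes of
$D$--$A$-bimodules that are finitely generated and projective over $A$. These are
the elements of $V(D^{\mathrm{op}}\otimes A)$. The summands $M_n(\R)$, $M_n(\HH)$
and $M_n(\C)$ of $D$ contribute the factors $V(A)$, $V(\HH\otimes A)$ and $V(B)$.
Under Corollary~\ref{cor:V}, the coordinates of $\pi$ are the values of
$\varphi_\pi$, one for each orbit in $S(D)$. Finally, $[\pi(1)]=[1]$ implies
$\pi(1)\simr1$.
\end{proof}

\section{Relative commutants in ultrapowers}\label{sec:comm}

The use of cocycles in central sequence algebras is a standard method for
classifying group actions; see for example \cite{izumi}. There it rests on a
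Rokhlin property. Here Section~\ref{sec:proj} plays that part.

Fix a free ultrafilter $\omega$ on the natural numbers. Let $B$ and $C$ be unital
complex AF algebras, and let $C_\omega$ be the norm ultrapower. Elliott's
existence and uniqueness lemmas \cite{elliott}, with a diagonal sequence
argument, give two facts. Homomorphisms $B\to M_n(C_\omega)$ that agree on $K_0$
are unitarily equivalent. A positive homomorphism
$\kappa\colon K_0(B)\to K_0(C_\omega)$ with $\kappa[1]=[p]$ is induced by a unital
homomorphism into the corner of $p$.

For a unital homomorphism $\phi\colon B\to C_\omega$, put
$F(\phi)=C_\omega\cap\phi(B)'$.

\begin{lemma}\label{lem:F}
The algebra $F(\phi)$ is in $\CC$. If $B_0$ is the complexification of a unital
real AF algebra, then $K_0((B_0)_\omega\cap B_0')$ is admissible.
\end{lemma}

\begin{proof}
Let $B$ be the closure of an increasing union of finite-dimensional unital
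subalgebras $D_n$. The restriction of $\phi$ to each $D_n$ lifts. By a diagonal
argument there are integers $n(k)$, tending to infinity along $\omega$, and unital
homomorphisms $\phi_k\colon D_{n(k)}\to C$ that represent $\phi$ on
$\bigcup D_n$. Let $(x_k)$ represent an element of $F(\phi)$. Averaging over the
unitary group of $D_n$ shows that the distance from $x_k$ to $C\cap\phi_k(D_n)'$
tends to zero along $\omega$, for each $n$. So if $n(k)$ grows slowly enough, we
can take $x_k$ in the AF algebra $C\cap\phi_k(D_{n(k)})'$, and then in a
finite-dimensional unital subalgebra $E_k$ of it.

Thus each finite subset of $F(\phi)$ lies in a unital subalgebra
$\prod_\omega E_k\subseteq F(\phi)$. These ultraproducts are in $\CC$. Each
instance of a condition defining $\CC$ involves finitely many elements, so
$F(\phi)\in\CC$.

For the second statement, take the $D_n$ invariant and the $\phi_k$ to be the
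inclusions. We may take $E_k=D_m\cap D_{n(k)}'$ for some large $m$, which is
invariant. The group $K_0(\prod_\omega E_k)$ is the ideal generated by the unit
in the ultraproduct of the simplicial groups $K_0(E_k)$. It is lattice ordered,
so Lemma~\ref{lem:lattice} applies.
\end{proof}

\begin{lemma}\label{lem:VF}
Assign to a projection $p\in M_n(F(\phi))$ the map induced on $K_0$ by
$b\mapsto p(\phi(b)\otimes1_n)$. This identifies $V(F(\phi))$ with the monoid of
homomorphisms $\kappa\colon K_0(B)\to K_0(C_\omega)$ such that
$0\le\kappa\le n\phi_*$ for some $n$.
\end{lemma}

\begin{proof}
If $p$ and $q$ give the same map, a unitary $u$ conjugates the first homomorphism
to the second. Then $up$ commutes with $\phi(B)\otimes1_n$ and implements
$p\sim q$. Given $\kappa$, realize $\kappa$ and $n\phi_*-\kappa$ by unital
homomorphisms into complementary corners of $M_n(C_\omega)$. Their sum is
unitarily equivalent to $\phi\otimes1_n$, and the equivalence carries the unit of
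the first corner to the required projection.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $A$ be a real form of a unital AF algebra $B$. Let $A_0\subseteq A$ be a
unital real AF subalgebra, with complexification $B_0$, such that
$K_0(B_0)\to K_0(B)$ is an order isomorphism. Then $A\cong A_0$.
\end{thm}

\begin{proof}
The inclusion $(B_0)_\omega\subseteq B_\omega$ is bijective on $V$, as one sees
by lifting projections and partial isometries to sequences. Put
$F_0=(B_0)_\omega\cap B_0'$. By Lemma~\ref{lem:VF}, both inclusions
\[
F_0\ \subseteq\ B_\omega\cap B_0'\ \supseteq\ B_\omega\cap B'
\]
are bijective on $V$. By Lemma~\ref{lem:F} and Corollary~\ref{cor:descent}, all
three algebras are in $\CC$ and have admissible $K_0$.

We first construct a unital homomorphism $\theta_1\colon B\to(B_0)_\omega$ that
preserves the real structures and fixes $B_0$ pointwise. Choose a unital
homomorphism $\theta\colon B\to(B_0)_\omega$ inducing
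$K_0(B)\cong K_0(B_0)\to K_0((B_0)_\omega)$. After a unitary conjugation, it fixes
$B_0$. Define
\[
\Theta(b)=W\diag\Bigl(\theta(b),\ov{\theta(\ov b)}\Bigr)W^*,\qquad
W=\frac1{\sqrt2}\begin{pmatrix}1&1\\-i&i\end{pmatrix}.
\]
Conjugation interchanges the columns of $W$, so the homomorphism
$\Theta\colon B\to M_2((B_0)_\omega)$ preserves the real structures. Also
$\Theta(b)=b\otimes1_2$ for $b\in B_0$. By Lemma~\ref{lem:VF}, the inclusion
\[
F(\Theta)\subseteq F(\Theta|_{B_0})=M_2(F_0)
\]
is bijective on $V$. By Corollary~\ref{cor:descent}, the real projection
$\diag(1,0)\in M_2(F_0)$ is equivalent, through a real partial isometry, to a
real projection $p\in M_n(F(\Theta))$. So there is a real column $s\in F_0^{2n}$
with $s^*s=1$ and $ss^*=p$. The map $\theta_1(b)=s^*(\Theta(b)\otimes1_n)s$ has
the required properties.

As maps into $B_\omega$, the homomorphism $\theta_1$ and the inclusion of $B$
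agree on $B_0$, and hence on $K_0(B)$. So $\theta_1(b)=v^*bv$ for a unitary
$v\in B_\omega$. Both maps preserve the real structures, so $\ov v$ has the same
property. Therefore $z=v\ov v^{\,*}$ is a symmetric unitary in $B_\omega\cap B'$.
By Theorem~\ref{thm:trivial}, $z=w^*\ov w$ for a unitary $w\in B_\omega\cap B'$.
Then $u=wv$ is a real unitary with $u^*bu=\theta_1(b)$ for all $b\in B$.

Lifting $u$ and passing to a subsequence, we get unitaries $u_k\in A$ such that
\[
\|u_kb_0-b_0u_k\|\to0\quad(b_0\in B_0),\qquad
\operatorname{dist}(u_k^*bu_k,B_0)\to0\quad(b\in B).
\]
These are the hypotheses of Elliott's one-sided intertwining
\cite[Proposition~2.3.5]{rordam}. Its proof selects indices $k_1,k_2,\dots$ for
which the maps $\operatorname{Ad}(u_{k_1}\cdots u_{k_j})$ converge pointwise on
$B_0$ to an isomorphism $B_0\to B$. The $u_k$ are real, so this isomorphism
carries $A_0$ onto $A$.
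\end{proof}

\section{The real forms that are AF}\label{sec:main}

\begin{prop}\label{prop:model}
Let $G$ be a countable admissible group with a splitting and an order unit
$g_0\in G_\R$, $g_0\neq0$. There is a unital real AF algebra $A_0$ such that
$K_0(A_0\otimes\C)\cong G$, compatibly with the order, unit, involution and
splitting.
\end{prop}

\begin{proof}
We construct finite-dimensional real algebras $D_n$ and typed maps
$\varphi_n\colon S(D_n)\to G_+$ with $\sum_sn_s\varphi_n(s)=g_0$. Start with
$D_1=\R$, and enumerate the interval $[0,g_0]$. Given $D_n$, let $g$ be the $n$th
element of the interval. Add two conjugate pairs to $S(D_n)$, and extend
$\varphi_n$ by the values $g$, $g_0-g$ and their conjugates.
Theorem~\ref{thm:shen} gives $S'$, $\gamma$ and $(\lambda_t)$. Put
$n_t=\sum_{s\in S(D_n)}n_s\lambda_t(s)$. The rows respect the relation
$g+(g_0-g)=\sum_sn_s\varphi_n(s)$ and its conjugate. So $n_t=0$ forces
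$\lambda_t=0$, and we discard such $t$.

If $t$ has label $\HH$, then $n_t$ is even. Indeed, conjugate points contribute
equally, $n_s$ is even when $s$ has label $\HH$, and $\lambda_t(s)$ is even when
$s$ has label $\R$. Hence there is a real algebra $D_{n+1}$ with $S(D_{n+1})=S'$
and sizes $n_t$. In $K_0(D_{n+1}\otimes\C)=\Z^{S'}$, the subgroup of type $\F$
consists of the fixed vectors that are even at all points with the other label.
By Corollary~\ref{cor:hom} there is a unital homomorphism $D_n\to D_{n+1}$ with
multiplicity matrix $(\lambda_t(s))$. Put $\varphi_{n+1}=\gamma$.

The kernel of $\Z^{S(D_n)}\to G$ dies at the next stage, and $g$ is the image of
a positive element there. The interval $[0,g_0]$ generates $G_+$. So for
$A_0=\varinjlim D_n$, the map $K_0(A_0\otimes\C)\to G$ is an equivariant order
isomorphism preserving the unit. It maps each subgroup of the first splitting
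into the corresponding subgroup of the second, and hence onto it.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a real $C^*$-algebra, not necessarily unital, whose complexification
$B$ is AF. The following are equivalent.
\begin{enumerate}
\item $A$ is a real AF algebra.
\item $H^1(K_0(I/J))=0$ for all invariant ideals $J\subseteq I$ of $B$.
\item $KO_{-1}(I/J)=KO_3(I/J)=0$ for all ideals $J\subseteq I$ of $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) says that $G=K_0(B)$ is admissible. It is equivalent to (3) by
Proposition~\ref{prop:K}. If (1) holds, then $G$ is a direct limit of simplicial
groups with involution, and Lemma~\ref{lem:lattice} gives (2).

Assume (2). An invariant subquotient of $K_0(\widetilde B)$ is an extension of
$0$ or $\Z$, with trivial involution, by an invariant subquotient of $G$. So (2)
holds for the unitization. Ideals of real AF algebras are AF, so we may assume
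that $A$ is unital. Apply Proposition~\ref{prop:model} to $G$, with the splitting
of Corollary~\ref{cor:split} and the unit $[1]$. By Corollary~\ref{cor:hom}, the
maps $\varphi_n$ in its proof are induced by unital homomorphisms $D_n\to A$.
After successive conjugations by unitaries of $A$, these are compatible. They
define a homomorphism $A_0\to A$ whose complexification is an order isomorphism
on $K_0$. It kills no nonzero projection, so it is injective. By
Theorem~\ref{thm:rigid}, $A\cong A_0$.
\end{proof}

\begin{cor}\label{cor:auto}
A real form of an AF algebra $B$ is AF in each of the following cases.
\begin{enumerate}
\item The conjugation acts trivially on $K_0(B)$.
\item $K_0(B)$ is $2$-divisible.
\item $K_0(B)$ is lattice ordered.
\item $B$ is of type I.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X$ be an invariant subquotient of $K_0(B)$. It is torsion-free, which
settles (1). In (2) it is also $2$-divisible, and $g=-\ov g$ equals $k-\ov k$ for
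$k=g/2$. For (3), use Lemma~\ref{lem:lattice}. For (4), let $Y$ be maximal among
the invariant ideals of $X$ with $H^1(Y)=0$. A nonzero type I AF algebra contains
a nonzero abelian projection. So if $Y\ne X$, then $X/Y$ falls under (a) or (b)
of Lemma~\ref{lem:tri}. In both cases it has a nonzero invariant ideal with
trivial $H^1$. The preimage of this ideal in $X$ contradicts maximality.
\end{proof}

\begin{thm}\label{thm:count}
Let $B$ be a unital AF algebra and $G=K_0(B)$. The isomorphism classes of AF real
forms of $B$ correspond bijectively to the orbits of
$\operatorname{Aut}(G,G_+,[1])$ on the triples $(\psi,G_\R,G_\HH)$, where $\psi$
is an admissible involution and $(G_\R,G_\HH)$ is a splitting with $[1]\in G_\R$.
If every involution of $(G,G_+,[1])$ is admissible, this lists all real forms of
$B$.
\end{thm}

\begin{proof}
Every triple occurs, by Proposition~\ref{prop:model} and Elliott's theorem.
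Unital real AF algebras are classified by the diagram of ordered groups with
order units
\[
K_0(A)\to K_0(\C\otimes A)\to K_0(\HH\otimes A);
\]
see \cite{giordano,GH}. By Corollary~\ref{cor:V}, this diagram is
$G_\R\hookrightarrow G\xrightarrow{1+\psi}G_\HH$, with the orders induced from
$G$. So it is determined by the triple. The last statement follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Examples: counting real forms, spheres and extensions}\label{sec:ex}

\begin{example}
Let $G$ be a countable subgroup of $\R$, with the usual order and unit $1$. Then
$(G,G_+,1)$ has no nontrivial automorphisms or ideals. So the real forms of the
corresponding AF algebra correspond to the decompositions
$G/2G=T_\R\oplus T_\HH$ with $1\in T_\R$.

A UHF algebra thus has one real form if the exponent of $2$ in its supernatural
number is $0$ or $\infty$, and two otherwise. In particular, Blackadar's symmetry
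has no conjugate-linear counterpart. For $G=\Z+\theta\Z$ with $\theta$
irrational, $T_\HH$ is spanned by $0$, $\theta$ or $1+\theta$. So each
Effros--Shen algebra has exactly three real forms.
\end{example}

\begin{example}
Let $B$ be any unital AF algebra with $2$-divisible $K_0$. Then $T(G)=0$ for
every involution. The real forms of $B$ correspond to the conjugacy classes of
elements $\psi\in\operatorname{Aut}(G,G_+,[1])$ with $\psi^2=1$.
\end{example}

\begin{example}
The gauge-invariant CAR algebra has Pascal's triangle as its Bratteli diagram. It
is not of type I, and it has finite-dimensional representations. Its dimension
group is $\Z[x]$, and the extreme states are the evaluations at the points of
$[0,1]$ \cite[Appendix]{renault}. An order automorphism fixing the unit permutes
these states. It is therefore substitution by a polynomial homeomorphism of
$[0,1]$ with polynomial inverse, that is, by $x$ or $1-x$. Both come from
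symmetries of the diagram, so both are admissible by Lemma~\ref{lem:lattice}.
Hence every real form of this algebra is AF.
\end{example}

\begin{example}\label{ex:sphere}
Choose a dense sequence $(x_n)$ in $S^2$. Let $A$ be the limit of the real
algebras $M_{3^n}(C(S^2,\R))$ under the maps
\[
f\mapsto\diag(f,f(x_n),f(x_n)).
\]
Its complexification $B$ is simple and has real rank zero
\cite{goodearlnotes}. We have $K_1(B)=0$ and $K_0(B)=\Z[\frac13]\oplus\Z$, where
the nonzero positive elements are those with positive first coordinate. This is a
dimension group. Simple unital AH algebras of real rank zero, built on complexes
of dimension at most three, are classified by ordered $K$-theory with the class
of the unit \cite{EG}. So $B$ is AF.

Conjugation fixes the first summand and negates the Bott element, which generates
the second. Thus $H^1(K_0(B))=\Z_2$, and $A$ is not AF. By continuity,
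\[
KO_n(A)\cong KO_n(\R)[\tfrac13]\oplus KO_{n+2}(\R),
\]
so $KO_{-1}(A)=\Z_2$ and $KO_3(A)=0$.
\end{example}

\begin{example}\label{ex:ext}
We construct a real form $E$ of a unital AF algebra such that $E$ has neither
real rank zero nor stable rank one. Let $I$ be the stabilization of the real
algebra in Example~\ref{ex:sphere}, and let $Q=M(I)/I$. The multiplier algebra
has trivial $K$-theory, so $\partial\colon KO_0(Q)\to KO_{-1}(I)=\Z_2$ is an
isomorphism. The unit of $Q$ is properly infinite, so every class is represented
by a projection in $Q$; the argument of \cite{cuntz} applies over $\R$. Choose a
projection $p\in Q$ with $\partial[p]\ne0$. The preimage $E$ of $\R p+\R(1-p)$ is
an extension
\[
0\to I\to E\to\R\oplus\R\to0 .
\]
Extensions of complex AF algebras by complex AF algebras are AF \cite{brown}, so
$E\otimes\C$ is AF.

If a self-adjoint lift of $2p-1$ were close to an invertible self-adjoint element
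of $E$, the positive spectral projection of that element would lift $p$. This is
impossible since $\partial[p]\ne0$. So $E$ does not have real rank zero.

The unitary $1-2p$ represents $\eta[p]\in KO_1(\R\oplus\R)$. Its index is
$\eta\,\partial[p]$, which is not zero because $\eta$ is injective on
$KO_{-1}(I)$. Hence no lift of $1-2p$ is a limit of invertible elements, and $E$
does not have stable rank one.

Finally, the long exact sequence gives $KO_{-1}(E)=KO_3(E)=0$. By
Proposition~\ref{prop:K}, $H^1(K_0(E\otimes\C))=0$. So it is not enough to test
the conditions of Theorem~\ref{thm:main} on the whole algebra.
\end{example}

\end{document}
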